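# Spectral asymptotics at every scale, and exact diagonalization, for Schrödinger operators on flat tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be the Laplacian on a flat torus, with Floquet boundary conditions, plus a symmetric classical pseudodifferential operator of order $\mu\in[0,2)$. We label the eigenvalues by lattice points $\xi$ so that all of them have a complete asymptotic expansion at every resonance scale, uniformly in the energy. One choice of scale gives directional expansions, which Bambusi, Langella and Montalto obtained for bounded perturbations. Other choices give remainders $O(\lambda^{-\infty})$. For Floquet parameters outside a set of codimension one, we deduce that every eigenfunction is concentrated on frequencies within distance $|\xi|^{\mu/2+\epsilon}$ of its label. Hence $H$ is conjugated to a Fourier multiplier, with no remainder, by a unitary operator which moves frequencies by no more than this distance. Examples show that the exponent, the codimension and the range of $\mu$ are optimal, and that $\epsilon$ cannot be removed.

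## 1. Introduction

In dimension one, the eigenvalues of a Schrödinger operator with a smooth periodic potential have a complete expansion in inverse powers of their index. On a flat torus of dimension $d\ge2$ the free eigenvalues $\|\xi+\kappa\|^2$ are no longer well separated. Here $\xi$ runs over the dual lattice and $\kappa$ is the Floquet parameter. Most eigenvalues are stable under perturbation [FKT90, Fri90] and have an expansion in negative powers of the energy [Kar97, Vel06, Par08, BLM20]. Those whose frequency is nearly orthogonal to a short lattice vector can be unstable [FKT91].

Two kinds of results include the unstable eigenvalues. Parnovski [Par08] for potentials, and Parnovski and Sobolev [PS10] for perturbations of order $\mu<2$, approximate the eigenvalues near a given large energy $\lambda$ by eigenvalues of finite matrices, with error $O(\lambda^{-N})$; see also [Vel06]. These matrices may grow like a power of $\lambda$. Bambusi, Langella and Montalto [BLM22] iterate such a decomposition until the blocks have bounded size. They obtain a labelling $\xi\mapsto\lambda_\xi$ of the whole spectrum and an expansion in negative powers of $\|(\xi+\kappa)_M\|$, where $M$ is a submodule depending on $\xi$.

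The spectral theorem of [BLM22] has three limitations. It requires $\mu\le0$. Its remainder need not tend to zero with increasing energy. On eigenfunctions it gives only a bound for negative Sobolev norms, and the authors ask for more.

We address all three. Our first result (Theorem 3.1) holds for every metric, every $\kappa$ and every order $\mu<2$, so it includes magnetic potentials. The width of the resonances is measured by a free parameter $L\ge1$. We show that **one labelling of the spectrum admits a complete expansion at all scales $L$ simultaneously**, with constants independent of $\xi$. The two kinds of expansions just described correspond to two choices of $L$.

Our second result (Theorem 3.4) concerns all the eigenfunctions. For every metric, and for $\kappa$ outside a set of Hausdorff dimension at most $d-1$, they have the form
$$
\phi_\xi(x)=e^{i\xi\cdot x}u_\xi(x),\qquad \|u_\xi\|_{H^r}\le C_{r,\epsilon}\langle\xi\rangle^{r\mu/2+\epsilon}\quad\text{for all } r,\epsilon>0 .
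$$
For every fixed $\kappa$, including $\kappa=0$, the analogous statement with two opposite frequencies holds for almost every metric. For a smooth potential, both cases give $\|\phi\|_{L^\infty}=O(\lambda^\epsilon)$ for all normalized eigenfunctions. The earlier descriptions of this type that we know concern stable or singly resonant eigenfunctions [FKT90, Kar97, Vel06], or the two-dimensional square torus [Wan11]. One might hope to take $\epsilon=0$, or to dispense with the exceptional set. Theorem 3.6 shows that both hopes fail, and that the exponent and the range of $\mu$ are sharp.

The normal form we use is that of [PS10, BLM20, BLM22]. The blocks are clusters of the kind used in [Bou98, EK10, PS10]. The new point is to differentiate the normal form with respect to $L$. Up to a negligible error it solves a Lax equation, so the spectrum of each block is almost independent of $L$. This replaces both the iteration and the quasimode argument of [BLM22]. The idea of varying a cutoff by a unitary flow comes from the physics literature [GW93, Weg94]. To pass to eigenfunctions we compare the spectra of two distant boxes, as in the theory of Anderson localization [Weg81, DK89], with $\kappa$ or the metric in the role of the randomness.

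Part I (Sections 2 and 3) states the results. Part II proves them: the normal form in Section 4, the geometry in Section 5, the eigenvalues in Section 6, the eigenfunctions in Section 7 and the examples in Section 8. Appendix A contains the calculus.

# PART I: Statements

## 2. The structure theorem

### 2.1 Preliminaries

In coordinates given by a basis of the lattice, the torus is $\mathbb T^d=\mathbb R^d/(2\pi\mathbb Z)^d$. We normalize the measure so that the functions $e_\xi=e^{i\xi\cdot x}$, $\xi\in\mathbb Z^d$, are orthonormal. The metric is a positive definite symmetric bilinear form $g$ on covectors, and $g(p):=g(p,p)$. We take $\kappa\in[0,1]^d$, write $|\cdot|$ for the Euclidean norm, and set $\langle p\rangle=(1+|p|^2)^{1/2}$ and $D=-i\partial_x$.

A symbol $a(x,p)=\sum_k\hat a_k(p)e^{ik\cdot x}$ acts by the Weyl rule
$$
a\,e_\xi=\sum_{k\in\mathbb Z^d}\hat a_k(\xi+\kappa+k/2)\,e_{\xi+k}. \tag{2.1}
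$$
We use the same letter for a symbol and its operator. Real symbols are symmetric and imaginary symbols are skew-symmetric.

We study $H=H_0+V$, where $H_0$ has symbol $g(p)$ and $V$ is a real symbol with
$$
|\partial_x^\beta\partial_p^\alpha V(x,p)|\le C_{\alpha\beta}\langle p\rangle^{\mu-\delta|\alpha|}. \tag{2.2}
$$
We assume $0\le\delta\le1$ and $0\le\mu<1+\delta$, and put
$$
\nu:=\max\{\mu/2,\ \mu-\delta\}\in[0,1). \tag{2.3}
$$
For classical symbols ($\delta=1$) this means $\mu<2$ and $\nu=\mu/2$. The operator $H$ is self-adjoint on $H^2$ and has compact resolvent.

Unless stated otherwise, constants depend only on $d,\mu,\delta$, the number $\tau$ fixed below, the constants in (2.2), and upper and lower bounds for $g$.

For $B\subset\mathbb Z^d$, let $\Pi_B$ be the projector on the span of $\{e_\xi\}_{\xi\in B}$. Let $A_B$ denote $\Pi_BA\Pi_B$ acting on that span. Spectra are counted with multiplicity. Two finite families of real numbers are *$\gamma$-close* if some bijection between them moves no term by more than $\gamma$. By Weyl's inequality, the spectra of two Hermitian matrices $A,A'$ are $\|A-A'\|$-close.

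### 2.2 Pseudodifferential calculus

For $L\ge1$ set
$$
w=L\langle p\rangle^\nu,\qquad s=\min\{w,\langle p\rangle^\delta\},\qquad h(p,L)=\frac{\langle p\rangle^\mu}{ws}.
$$
Here $w$ is the width of the resonances and $h$ is the expansion parameter. We have
$$
h=\max\{L^{-2}\langle p\rangle^{\mu-2\nu},\ L^{-1}\langle p\rangle^{\mu-\nu-\delta}\}.
$$
Both exponents of $\langle p\rangle$ are nonpositive and one of them vanishes. Therefore
$$
L^{-2}\le h\le L^{-1}. \tag{2.4}
$$

**Definition 2.1.** A *weight* $m(p,L)$ is a product of real powers of $L$, $\langle p\rangle$ and $s$. A symbol depending smoothly on $L\ge1$ belongs to $S(m)$ if, for all $j,\alpha,N$,
$$
|(L\partial_L)^j\partial_p^\alpha\hat a_k(p,L)|\le C_{j\alpha N}\,m\,s^{-|\alpha|}\langle k\rangle^{-N}.
$$
We abbreviate $S_N:=S(L^{-N}\langle p\rangle^\mu)$. Note that $S(\langle p\rangle^\mu h^N)\subset S_N$.

To measure distances from a frequency $\eta\in\mathbb Z^d$ we use
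$$
\omega_\eta(\zeta):=\langle\eta\rangle^\nu+|\zeta-\eta| .
$$
This function is $1$-Lipschitz and satisfies $\omega_\eta(\zeta)\ge\langle\zeta\rangle^\nu$.

### 2.3 Blocks and statement of the Structure Theorem

Fix $\tau\ge1$. For $k\ne0$ let
$$
\Lambda(p,k):=|k|^\tau\max\{1,\ |g(p,k)|\langle p\rangle^{-\nu}\}.
$$

**Definition 2.2.** The points $\xi$ and $\xi+k$ are *linked at scale $L$* if $\Lambda(\xi+\kappa+k/2,k)<L$. The *$L$-blocks* are the connected components of the resulting graph on $\mathbb Z^d$.

The $1$-blocks are single points. If $L\le L'$, every $L'$-block is a union of $L$-blocks.

**Theorem 2.3 (Structure Theorem).** There are real symbols $Z,Z_1,Z_2,\dots$ depending on $L\ge1$, and unitary operators $U_L$, such that on $C^\infty(\mathbb T^d)$
$$
U_LHU_L^*=\widetilde H_L+\mathcal R_L,\qquad \widetilde H_L:=H_0+Z .
$$
For all $N,r\ge0$ they have the following properties.

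1. $\|\mathcal R_Lu\|\le C_NL^{-N}\|u\|_{H^\mu}$.
2. $Z_n\in S(\langle p\rangle^\mu h^{n-1})$ and $Z-\sum_{n\le N}Z_n\in S(\langle p\rangle^\mu h^N)$. These operators commute with $\Pi_B$ for every $L$-block $B$. The symbols $Z_n$ do not depend on $\kappa$ and are given by the recursion (4.2).
3. $\|\omega_\eta(D)^rU_L^{\pm1}u\|\le C_r\|\omega_\eta(D)^ru\|$ for all $\eta\in\mathbb Z^d$.
4. There is an imaginary symbol $X$, depending on $N$, such that $L\partial_L\widetilde H_L-[X,\widetilde H_L]\in S_N$.
5. Let $b=(1+d(d+1)/2)/(1-\nu)$. If $\xi,\eta$ belong to an $L$-block $B$ and $F=\operatorname{span}_{\mathbb R}(B-B)$, then
$$
|\xi-\eta|+|(\xi+\kappa)_F|\le CL^b\langle\xi\rangle^\nu, \tag{2.5}
$$
where the subscript denotes $g$-orthogonal projection.

At fixed $L$ the remainder is small, whereas in [BLM22] it is smoothing. In exchange the scale is free, the range $\mu<2\delta$ is enlarged, and Item 4 relates different scales. Corollary 3.5 removes the remainder for generic $\kappa$.

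## 3. The spectral theorems

### 3.1 Eigenvalues

**Theorem 3.1.** For every $g$ and $\kappa$, the eigenvalues of $H$ can be enumerated as $(\lambda_\xi)_{\xi\in\mathbb Z^d}$ so that the following holds. For every $L\ge1$, every $L$-block $B$ and every $N\ge0$, the family $(\lambda_\xi)_{\xi\in B}$ and the spectrum of the finite matrix
$$
(H_0+Z_1+\dots+Z_N)_B
$$
are $\gamma$-close, with
$$
\gamma=C_N\max_{\xi\in B}\ \langle\xi\rangle^\mu h(\xi,L)^N. \tag{3.1}
$$
The enumeration does not depend on $L$ or $N$, and $C_N$ does not depend on $\kappa$, $L$ or $B$.

The set $\{\xi\}$ is an $L$-block exactly when $L\le\ell(\xi):=\min_{k\ne0}\Lambda(\xi+\kappa+k/2,k)$. Let $m_n(p,L)$ be the average of $Z_n$ over $x$. Theorem 3.1 then gives a scalar expansion.

**Corollary 3.2.** For every $\xi\in\mathbb Z^d$ and $1\le L\le\ell(\xi)$,
$$
\Big|\lambda_\xi-g(\xi+\kappa)-\sum_{n=1}^Nm_n(\xi+\kappa,L)\Big|\le C_N\langle\xi\rangle^\mu h(\xi,L)^N. \tag{3.2}
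$$

**Remark 3.3.** We compare this with earlier results.

(a) Let $\mu=0$ and $1\le r\le\langle\xi\rangle$. Suppose that $|g(\xi+\kappa+k/2,k)|\ge r^\delta|k|^{-\tau}$ for $0<|k|\le r^{\delta/\tau}$. Then $L=r^\delta$ is allowed in (3.2), and the remainder is $O(r^{-2\delta N})$. For $r\asymp\langle\xi\rangle$ this is the expansion of a stable eigenvalue. For $r\asymp\langle(\xi+\kappa)_M\rangle$ it is a directional expansion as in [BLM22]. Here a single sequence $m_n$ serves all modules and blocks.

(b) For an arbitrary large $\xi$, take $L=\langle\xi\rangle^\theta$ with $0<\theta<(1-\nu)/b$. By (2.5) the block of $\xi$ lies in a proper affine subspace, and the remainder is $O(\langle\xi\rangle^{\mu-N\theta})$. This is the regime of [Par08, PS10], now with the same labels as in (a).

(c) The bound on negative Sobolev norms in [BLM22] also holds in our range. If $H\phi=\lambda\phi$, $\|\phi\|=1$ and $\lambda\neq0$, then $\langle\phi,u\rangle=\lambda^{-n}\langle\phi,H^nu\rangle$. Hence $\|\phi\|_{H^{-2n}}\le C_n|\lambda|^{-n}$.

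### 3.2 Eigenfunctions

We keep the symbol $V$ fixed and let a parameter $y\in\Omega$ vary in one of two ways.

* **(F)** The metric is fixed, $y=\kappa$ and $\Omega=[0,1]^d$. We put $\rho(\xi,\eta)=|\xi-\eta|$.
* **(M)** The Floquet parameter is fixed, $y=g$, and $\Omega$ is a closed ball of positive definite forms. We put $\rho(\xi,\eta)=\min\{|\xi-\eta|,|\xi+\eta+2\kappa|\}$.

Let $d_*=\dim\Omega$. With the labels of Theorem 3.1, define
$$
\Phi(\xi,\eta):=\max\{|\hat\phi(\eta)|:\ H\phi=\lambda_\xi\phi,\ \|\phi\|=1\}.
$$

**Theorem 3.4.** In both cases the following holds.

(i) For all $N,\xi,\eta$, with $\int^*$ denoting the upper integral,
$$
\int_\Omega^*\Phi(\xi,\eta)\,dy\le C_N\langle\xi\rangle^{(2d+2)\nu}\Big(1+\frac{\rho(\xi,\eta)}{\langle\xi\rangle^\nu}\Big)^{-N}. \tag{3.3}
$$
For $\mu=0$ this bound is uniform in the energy.

(ii) There is a set $\mathcal E\subset\Omega$ of Hausdorff dimension at most $d_*-1$ such that, for $y\notin\mathcal E$, all $N,\epsilon>0$ and all $\xi,\eta$,
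$$
\Phi(\xi,\eta)\le C_{N,\epsilon}(y)\,\langle\xi\rangle^\epsilon\Big(1+\frac{\rho(\xi,\eta)}{\langle\xi\rangle^\nu}\Big)^{-N}. \tag{3.4}
$$

(iii) For $y\notin\mathcal E$ there is $T$ with the following property. Put $R=\max\{\langle\xi\rangle,\langle\eta\rangle\}$. Then $|\lambda_\xi-\lambda_\eta|\ge R^{-T}/2$ whenever $\rho(\xi,\eta)\ge R^{\nu+\epsilon}$ and $R\ge R_0(y,\epsilon)$.

We say that $H$ *confines frequencies with exponent* $\sigma\in(0,1]$ if, for all $N$ and all bounded functions $f$,
$$
|\langle f(H)e_\eta,e_{\eta'}\rangle|\le C_N\sup|f|\,(\langle\eta\rangle+\langle\eta'\rangle)^{-N}\quad\text{when }|\eta-\eta'|\ge\langle\eta\rangle^\sigma. \tag{3.5}
$$
For $f(H)=e^{-itH}$ this is a Nekhoroshev-type estimate valid for all times.

**Corollary 3.5.** Let $y\notin\mathcal E$, and let $(\phi_\xi)$ be any orthonormal basis with $H\phi_\xi=\lambda_\xi\phi_\xi$. With constants depending on $y$,
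$$
\|\phi_\xi\|_{L^\infty}\le C_\epsilon\langle\xi\rangle^{d\nu/2+\epsilon}.
$$
In case (F), the unitary operator $\mathcal Ue_\xi:=\phi_\xi$ satisfies
$$
\mathcal U^*H\,\mathcal U=\operatorname{diag}(\lambda_\xi),\qquad \mathcal Ue_\xi=e^{i\xi\cdot x}u_\xi,\qquad \|u_\xi\|_{H^r}\le C_{r,\epsilon}\langle\xi\rangle^{r\nu+\epsilon},
$$
and $H$ confines frequencies with every exponent $\sigma\in(\nu,1]$.

### 3.3 Optimality

**Theorem 3.6.** Consider case (F).

1. Let $d\ge3$ and $0<\mu\le1+\delta$, or let $d=2$ and $0<\mu\le2\delta$. For the Euclidean metric there is a real $V$ satisfying (2.2) such that, for every $\kappa$, confinement fails for every $\sigma<\nu$. Consequently no eigenbasis satisfies (3.4) with a smaller exponent in place of $\nu$. At the endpoint $\mu=1+\delta$, where (2.3) gives $\nu=1$, no exponent below $1$ works.
2. For $d\ge2$ and $V=2\cos x_1$ there is a metric such that, for every $\kappa$, no eigenbasis satisfies (3.4) with $\epsilon=0$.
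3. For the same potential and the Euclidean metric, no eigenbasis satisfies (3.4) when $\kappa_1=0$. Thus the dimension $d-1$ is attained.

We do not claim that the exponent $b$ in (2.5) is optimal. We also leave open whether, for potentials and almost every $\kappa$, the separation in Theorem 3.4(iii) extends to all pairs $\xi\ne\eta$.

# PART II: Proofs

## 4. Quantum normal form

Here we prove Items 1–4 of Theorem 2.3. Fix an even smooth $\chi:\mathbb R\to[0,1]$ which equals $1$ on $[-\frac12,\frac12]$, is positive on $(-1,1)$ and vanishes elsewhere. Put
$$
\theta_k=\chi(|k|^\tau/L),\qquad \chi_k=\chi\big(|k|^\tau g(p,k)/w\big).
$$
Given a symbol $a$, define $a^{\rm res}$, $a^\infty$ and $Ja$ by the Fourier coefficients
$$
\theta_k\chi_k\hat a_k,\qquad (1-\theta_k)\hat a_k,\qquad \frac{\theta_k(1-\chi_k)}{2g(p,k)}\,\hat a_k ,
$$
respectively. The last one is understood to be zero where $\chi_k=1$. For $k\ne0$, the product $\theta_k\chi_k$ vanishes unless $\Lambda(p,k)<L$. Hence $a^{\rm res}$ commutes with $\Pi_B$ for every $L$-block $B$.

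**Lemma 4.1.** If $a\in S(m)$ is real, then $a^{\rm res}\in S(m)$ is real, $Ja\in S(m/w)$ is imaginary, and $a^\infty\in S(L^{-N}m)$ is real for every $N$. Moreover
$$
[Ja,H_0]+a=a^{\rm res}+a^\infty. \tag{4.1}
$$

*Proof.* By (2.1), $[H_0,a]$ has coefficients $2g(p,k)\hat a_k$. This gives (4.1). The reality statements hold because $\chi$ is even.

Let $z=|k|^\tau g(p,k)/w$. Then $L\partial_Lz=-z$. Since $s\le\min\{w,\langle p\rangle\}$, on the set $|z|\le1$ we have $|\partial_p^\alpha z|\le C\langle k\rangle^{\tau+1}s^{-|\alpha|}$. On the support of $1-\chi_k$ we have $|g(p,k)|\ge w|k|^{-\tau}/2$, so
$$
|\partial_p^\alpha\, g(p,k)^{-1}|\le C\langle k\rangle^{C_\alpha}w^{-1-|\alpha|}.
$$
The decay of $\hat a_k$ absorbs all powers of $k$. Finally, $|k|^\tau\ge L/2$ when $\theta_k\ne1$, which gives the claim on $a^\infty$. ∎

**The recursion.** Let $\varepsilon$ be a formal variable and $G(\varepsilon)=\sum_{n\ge1}\varepsilon^nG_n$. For $n\geq1$, the coefficient of $\varepsilon^n$ in
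$$
K(\varepsilon):=e^{\operatorname{ad}G(\varepsilon)}(H_0+\varepsilon V)
$$
has the form $[G_n,H_0]+Y_n$. Here $Y_1=V$. For $n\ge2$, $Y_n$ is a finite real combination of iterated commutators of $G_1,\dots,G_{n-1}$ with $V$ or with some $[G_j,H_0]$, $j<n$, of total degree $n$. We define
$$
G_n:=JY_n,\qquad Z_n:=Y_n^{\rm res}. \tag{4.2}
$$
By (4.1),
$$
K(\varepsilon)=H_0+\sum_{n\ge1}\varepsilon^n(Z_n+Y_n^\infty). \tag{4.3}
$$
By Lemma A.1, commutation with an element of $S(sh^n)$ maps $S(m)$ into $S(mh^n)$. Also $\langle p\rangle^\mu/w=sh$. Lemma 4.1 and induction therefore give
$$
Y_n,\ Z_n,\ [G_n,H_0]\in S(\langle p\rangle^\mu h^{n-1}),\qquad G_n\in S(sh^n),
$$
with $Y_n,Z_n$ real and $G_n$ imaginary.

**Items 2 and 3.** Apply Lemma A.2 to the sequences $G_n$, $[G_n,H_0]$ and $Z_n$, with the same cutoffs. This yields asymptotic sums $G$, $[G,H_0]$ and $Z$, and proves Item 2. Since $sh\le\langle p\rangle^\nu$, Lemma A.3 applies to $G$. We set $U_L=e^G$ and obtain Item 3.

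**Item 1.** On smooth functions, Taylor's formula gives
$$
e^GHe^{-G}=\sum_{j=0}^N\frac{\operatorname{ad}_G^jH}{j!}+\int_0^1\frac{(1-t)^N}{N!}\,e^{tG}(\operatorname{ad}_G^{N+1}H)e^{-tG}\,dt .
$$
Modulo $S_N$, in the finite sum we may replace $G$ by $G_1+\dots+G_N$ and discard the terms of degree greater than $N$. By (4.3) the sum then equals $H_0+Z$ modulo $S_N$. Moreover $\operatorname{ad}_G^{N+1}H\in S_N$, and $e^{-tG}$ is uniformly bounded on $H^\mu$ by Lemma A.3 with $\eta=0$. Item 1 now follows from Lemma A.1.

**Item 4.** Denote $L\partial_L$ by a dot. Since $H_0+\varepsilon V$ does not depend on $L$, the formula for the derivative of an exponential gives the formal identity
$$
\dot K(\varepsilon)=[X(\varepsilon),K(\varepsilon)],\qquad X(\varepsilon)=\sum_{j\ge0}\frac{\operatorname{ad}^j_{G(\varepsilon)}\dot G(\varepsilon)}{(j+1)!}=:\sum_{n\ge1}\varepsilon^nX_n .
$$
Each $X_n$ is imaginary and belongs to $S(sh^n)$. Comparing coefficients and using (4.3), we get
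$$
\dot Z_n-[X_n,H_0]-\sum_{i+j=n}[X_i,Z_j]\in\bigcap_{N'}S_{N'} .
$$
Sum over $n\le N$ and put $X=X_1+\dots+X_N$. The commutators $[X_i,Z_j]$ with $i+j>N$ belong to $S_N$. So do $Z-\sum_{n\le N}Z_n$, its derivative under $L\partial_L$, and its commutator with $X$. Hence $\dot Z-[X,H_0+Z]\in S_N$. ∎

## 5. Geometric part

Here we prove Item 5. The argument is a version of Bourgain's chain lemma in which, as in [PS10], the bound is linear in the width of the resonances.

Consider a finite path of links at scale $L$, and let $R$ be the maximum of $\langle\cdot\rangle$ on it. A step $k$ issued from $\zeta$ satisfies
$$
|k|\le L,\qquad |g(\zeta+\kappa+k/2,k)|\le CLR^\nu. \tag{5.1}
$$
Let $D_j$ be the largest diameter of a subpath whose steps span a space of dimension at most $j$. Thus $D_0=0$.

Take a subpath whose steps span a space $F$ of dimension $j\ge1$, and a point $\xi$ on it. Inside it, choose a shortest subpath through $\xi$ whose steps still span $F$. Removing a suitable end step keeps $\xi$ and lowers the dimension of the span. Hence this shortest subpath has diameter at most $D_{j-1}+L$. By (5.1) it contains independent steps $k_1,\dots,k_j$ with
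$$
|g(\xi+\kappa,k_i)|\le CL(R^\nu+L+D_{j-1}).
$$

The $k_i$ are integer vectors, so the $j$-dimensional volume they span is bounded below. The $g$-dual basis of $F$ therefore consists of vectors of length at most $CL^{j-1}$. It follows that
$$
|(\xi+\kappa)_F|\le CL^j(R^\nu+L+D_{j-1}). \tag{5.2}
$$
Any two points of the subpath differ by a vector of $F$, so $D_j$ satisfies the same bound. By induction, both $D_d$ and the left side of (5.2) are at most $CL^{b_0}R^\nu$, where $b_0=1+d(d+1)/2$.

For any point $\xi$ of the path we now have $R\le\langle\xi\rangle+CL^{b_0}R^\nu$. Thus either $R\le2\langle\xi\rangle$ or $R\le CL^b$. In both cases $L^{b_0}R^\nu\le CL^b\langle\xi\rangle^\nu$, because $b_0+b\nu=b$.

This bound does not depend on the path, so every block is finite. Applying it to a path which visits the whole block gives (2.5). ∎

## 6. A spectral result by a flow in the scale

**Lemma 6.1.** Let $1\le L_1\le L_2$, let $B$ be an $L_2$-block and let $N\ge1$. The spectra of $(\widetilde H_{L_1})_B$ and $(\widetilde H_{L_2})_B$ are $C_NL_1^{-N}\max_B\langle\xi\rangle^\mu$-close.

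*Proof.* For $L\le L_2$ the operator $\widetilde H_L$ commutes with $\Pi_B$. Set $A(L)=(\widetilde H_L)_B$ and compress Item 4 of Theorem 2.3 to $B$. This gives
$$
L\partial_LA=[X_B,A]+E,\qquad \|E\|\le C_NL^{-N}\max_B\langle\xi\rangle^\mu .
$$
Note that $X$ is not required to commute with $\Pi_B$.

The matrix $X_B$ is skew-Hermitian. Hence the solution of $L\partial_LW=X_BW$, $W(L_1)=I$, is unitary, and $L\partial_L(W^*AW)=W^*EW$. Integrate from $L_1$ to $L_2$ and apply Weyl's inequality. ∎

**Proof of Theorem 3.1.**

*Step 1: the labels.* We construct numbers $\lambda_\xi^j$ such that $(\lambda_\xi^j)_{\xi\in B}$ is the spectrum of $(\widetilde H_{2^j})_B$ for every $2^j$-block $B$. The operator $\widetilde H_1$ is diagonal. Its entries define $\lambda_\xi^0=g(\xi+\kappa)+O(\langle\xi\rangle^\mu)$.

Suppose the $\lambda^j_\xi$ are given, and let $B$ be a $2^{j+1}$-block. It is a union of $2^j$-blocks, so $(\lambda^j_\xi)_{\xi\in B}$ is the spectrum of $(\widetilde H_{2^j})_B$. Use the bijection of Lemma 6.1 to define $(\lambda_\xi^{j+1})_{\xi\in B}$.

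By (2.5), $\max_B\langle\cdot\rangle\le C2^{jb}\langle\xi\rangle$ for each $\xi\in B$. Since $N$ is arbitrary in Lemma 6.1, we obtain $|\lambda_\xi^{j+1}-\lambda_\xi^j|\le C_N2^{-jN}\langle\xi\rangle^\mu$. Thus $\lambda_\xi:=\lim_j\lambda_\xi^j$ exists, and
$$
|\lambda_\xi-\lambda_\xi^j|\le C_N2^{-jN}\langle\xi\rangle^\mu,\qquad |\lambda_\xi^j-g(\xi+\kappa)|\le C\langle\xi\rangle^\mu. \tag{6.1}
$$

*Step 2: these numbers are the spectrum.* The $k$-th coefficient of $V-Z_1$ is $(1-\theta_k\chi_k)\hat V_k$. It vanishes unless $L\le C|k|^{\tau+1}\langle p\rangle$. Also $Z-Z_1\in S_1$. With $c=\min\{1,2-\mu\}>0$, the coefficients of $V-Z$ are therefore bounded by $C_NL^{-c}\langle p\rangle^2\langle k\rangle^{-N}$.

Lemma A.1 gives the form inequalities
$$
\pm(\widetilde H_L-H)\le CL^{-c}(H+C).
$$
By the min–max principle, the $n$-th eigenvalue of $\widetilde H_{2^j}$ converges to the $n$-th eigenvalue of $H$.

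By (6.1), $\lambda_\xi^j\to+\infty$ as $|\xi|\to\infty$, uniformly in $j$. So the $n$-th smallest term of $(\lambda_\xi^j)_\xi$ also converges to the $n$-th smallest term of $(\lambda_\xi)_\xi$. Hence $(\lambda_\xi)$ is the spectrum of $H$, with the correct multiplicities.

*Step 3: the expansion.* Let $2^j\le L<2^{j+1}$ and let $B$ be an $L$-block. Lemma 6.1 and (6.1) show that, for every $N$,
$$
(\lambda_\xi)_{\xi\in B}\ \text{ and the spectrum of }(\widetilde H_L)_B\ \text{ are }\ C_NL^{-N}\max_B\langle\xi\rangle^\mu\text{-close}. \tag{6.2}
$$
Use this with $2N$ in place of $N$, and recall that $L^{-2}\le h$. By Item 2 of Theorem 2.3 and Lemma A.1, replacing $Z$ by $Z_1+\dots+Z_N$ produces a further error of the size (3.1). ∎

## 7. Localization of the eigenfunctions

### 7.1 Spectra of boxes

The following lemma holds for all $g$ and $\kappa$.

**Lemma 7.1.** Let $\eta\in\mathbb Z^d$ and $t\ge1$. Let $Q=\{\zeta\in\mathbb Z^d:|\zeta-\eta|\le t\langle\eta\rangle^\nu\}$, and let $\Sigma$ be the spectrum of $H_Q$. Then
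$$
\operatorname{dist}(\lambda_\eta,\Sigma)\le C_Nt^{-N}\langle\eta\rangle^\mu. \tag{7.1}
$$
Moreover, every normalized eigenfunction $\phi$ of $H$, with any eigenvalue $\lambda$, satisfies
$$
|\hat\phi(\eta)|\,\min\{1,\operatorname{dist}(\lambda,\Sigma)\}\le C_Nt^{-N}\langle\eta\rangle^\mu. \tag{7.2}
$$

*Proof.* Both $\lambda_\eta$ and some point of $\Sigma$ lie within $C\langle\eta\rangle^\mu$ of $g(\eta+\kappa)$. We may therefore assume that $t$ is large. Write $O_\infty$ for a quantity bounded by $C_Nt^{-N}\langle\eta\rangle^\mu$ for every $N$.

Take $L=t^{1/(4b)}$ and drop it from the notation. Let $P$ be the union of the $L$-blocks which meet the ball $|\zeta-\eta|\le t^{1/2}\langle\eta\rangle^\nu$. By (2.5), $\omega_\eta\le Ct^{3/4}\langle\eta\rangle^\nu$ on $P$. On $P\cup Q$ we have $\langle\zeta\rangle\le Ct\langle\eta\rangle$. Hence
$$
\|\mathcal R\Pi_P\|=O_\infty,\qquad \|\Pi_QV\|\le Ct^\mu\langle\eta\rangle^\mu .
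$$

Let $\psi$ be a normalized eigenvector of $\widetilde H_P$ with eigenvalue $E$, and put $u=U^*\psi$. Then $\|(H-E)u\|=O_\infty$. By Item 3 of Theorem 2.3, for every $r$,
$$
\|(1-\Pi_Q)u\|\le(t\langle\eta\rangle^\nu)^{-r}\|\omega_\eta(D)^ru\|\le C_rt^{-r/4}.
$$
So $\|\Pi_Qu\|\ge1/2$, and the vector
$$
(H_Q-E)\Pi_Qu=\Pi_Q(H-E)u-\Pi_QV(1-\Pi_Q)u
$$
has norm $O_\infty$. We conclude that
$$
\operatorname{dist}(E,\Sigma)=O_\infty\quad\text{for every eigenvalue }E\text{ of }\widetilde H_P. \tag{7.3}
$$
Together with (6.2) for the block of $\eta$, this proves (7.1).

For any $\psi$ in the range of $\Pi_P$, the eigenvalue equation gives $\langle U\phi,(\widetilde H-\lambda)\psi\rangle=-\langle U\phi,\mathcal R\psi\rangle$. Hence $\|(\widetilde H_P-\lambda)\Pi_PU\phi\|=O_\infty$. By (7.3),
$$
\|\Pi_PU\phi\|\operatorname{dist}(\lambda,\Sigma)=O_\infty .
$$
Finally,
$$
|\hat\phi(\eta)|=|\langle U\phi,Ue_\eta\rangle|\le\|\Pi_PU\phi\|+\|(1-\Pi_P)Ue_\eta\| .
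$$
The last term is at most $C_rt^{-r/2}$, again by Item 3. This proves (7.2). ∎

### 7.2 Separation of distant boxes

Let $c_0\in(0,1)$ be a small constant, fixed in the next proof. For a pair $(\xi,\eta)$ write
$$
\rho=\rho(\xi,\eta),\qquad R=\max\{\langle\xi\rangle,\langle\eta\rangle\},\qquad t=c_0\rho/R^\nu .
$$
Call the pair *distant* if $t\ge1$. For such a pair, let $Q_\xi,Q_\eta$ be the lattice balls of radius $c_0\rho$ centred at $\xi,\eta$. None of these objects depends on $y$.

Let $\Delta(y)$ be the distance between the spectra of $H_{Q_\xi}$ and $H_{Q_\eta}$. Applying (7.1) at $\xi$ and (7.2) at $\eta$, we get
$$
\Phi(\xi,\eta)\min\{1,\Delta(y)\}\le C_NR^\mu t^{-N}. \tag{7.4}
$$

**Lemma 7.2.** For a distant pair and $0<\gamma\le1$, the set $\{y\in\Omega:\Delta(y)\le\gamma\}$ is covered by $C\rho^{2d}\gamma^{1-d_*}$ sets of diameter at most $C\gamma$.

*Proof.* In both cases the function $f_0(y)=g(\xi+\kappa)-g(\eta+\kappa)$ is affine in $y$. Let $\Gamma=|\nabla f_0|$. We compare $\Gamma$ with the $y$-derivatives of the matrices
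$$
H_{Q_\xi}-g(\xi+\kappa)\qquad\text{and}\qquad H_{Q_\eta}-g(\eta+\kappa).
$$

In case (F), $\Gamma\ge c\rho$. The contribution of $H_0$ to these derivatives is $O(c_0\rho)$. That of $V$ is $O((R+c_0\rho)^\nu)=O(c_0\rho)$, because $\mu-\delta\le\nu$ and $c_0\rho\ge R^\nu\ge1$.

In case (M), put $\rho'=\max\{|\xi-\eta|,|\xi+\eta+2\kappa|\}$. This number bounds $|\xi+\kappa|$, $|\eta+\kappa|$ and $\rho$. Since $f_0=g(\xi-\eta,\xi+\eta+2\kappa)$, we have $\Gamma\ge c\rho\rho'$. The derivatives of the two matrices are $O(c_0\rho\rho')$.

In both cases $\Gamma\ge c$, and for small $c_0$ the two matrices are $\Gamma/4$-Lipschitz in $y$. Let $f$ be the $i$-th eigenvalue of $H_{Q_\xi}$ minus the $j$-th eigenvalue of $H_{Q_\eta}$. By Weyl's inequality, $f-f_0$ is $\Gamma/2$-Lipschitz.

Suppose $|f(y)|,|f(y')|\le\gamma$. Split $y-y'=z_\parallel+z_\perp$ into components along and orthogonal to $\nabla f_0$. Then
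$$
\Gamma|z_\parallel|\le2\gamma+\tfrac\Gamma2(|z_\parallel|+|z_\perp|),\qquad\text{so}\qquad |z_\parallel|\le C\gamma+|z_\perp| .
$$
Thus the part of $\{|f|\le\gamma\}$ lying over a cube of side $\gamma$ in $(\nabla f_0)^\perp$ has diameter $O(\gamma)$. We need $O(\gamma^{1-d_*})$ such cubes, and there are $O(\rho^{2d})$ pairs $(i,j)$. ∎

### 7.3 Proof of Theorem 3.4

It suffices to prove (3.3) and (3.4) with $R$ in place of $\langle\xi\rangle$. Indeed, put $\vartheta=1+\rho/\langle\xi\rangle^\nu$. Then $R\le C\vartheta\langle\xi\rangle$ and $1+\rho/R^\nu\ge c\vartheta^{1-\nu}$, and $N$ is arbitrary. For pairs which are not distant, the bounds follow from $\Phi\le1$.

(i) By Lemma 7.2, the set $\{\Delta\le t^{-N}\}$ has measure at most $C\rho^{2d}t^{-N}$. On its complement, (7.4) with $2N$ in place of $N$ gives $\Phi\le C_NR^\mu t^{-N}$. Since $\rho=tR^\nu/c_0$ and $\mu\le2\nu$, the integral is at most $C_NR^{(2d+2)\nu}t^{2d-N}$.

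(ii) For $T\in\mathbb N$, let $\mathcal E_T$ be the set of $y$ such that $\Delta(y)\le R^{-T}$ for infinitely many distant pairs. Use the covers of Lemma 7.2 with $\gamma=R^{-T}$. The sum of their diameters to the power $d_*-1+\alpha$ is at most
$$
C\sum_{\xi,\eta}R^{2d-T\alpha},
$$
which is finite for $\alpha>4d/T$. Every tail of this family covers $\mathcal E_T$, so $\dim\mathcal E_T\le d_*-1+4d/T$. Therefore $\mathcal E:=\bigcap_T\mathcal E_T$ has dimension at most $d_*-1$.

If $y\notin\mathcal E$, there is $T$ such that $\Delta(y)>R^{-T}$ for all but finitely many distant pairs. By (7.4), all pairs then satisfy
$$
\Phi(\xi,\eta)\le C_N(y)R^{T+2}(1+\rho/R^\nu)^{-N}.
$$
For $\epsilon\le 2$ we have $\Phi\le\Phi^{\epsilon/(T+2)}$. Since $N$ is arbitrary, this gives (3.4).

(iii) By (7.1), $|\lambda_\xi-\lambda_\eta|\ge\Delta(y)-C_NR^\mu t^{-N}$. Here $t\ge c_0R^\epsilon$, so it suffices to take $N$ and $R$ large. ∎

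**Proof of Corollary 3.5.** By (3.4), $|\hat\phi_\xi(\eta)|\le C_{N,\epsilon}\rho^{-N}$ when $\rho\ge\langle\xi\rangle^{\nu+\epsilon}$. There are $O(\langle\xi\rangle^{d(\nu+\epsilon)})$ other frequencies. Cauchy–Schwarz gives the $L^\infty$ bound, and Parseval's identity gives the bound on $u_\xi$.

For confinement, let $|\eta-\eta'|\ge\langle\eta\rangle^\sigma$. Given $\xi$, put $m=\max\{\langle\xi\rangle,\langle\eta\rangle,\langle\eta'\rangle\}$. The set $\{\xi,\eta,\eta'\}$ has diameter at least $m^\sigma/2$: this follows from the hypothesis if $\langle\eta\rangle\ge m/2$, and from the triangle inequality otherwise. So one of $\eta,\eta'$ is at distance at least $m^\sigma/4$ from $\xi$.

As $\sigma>\nu$, (3.4) gives $|\hat\phi_\xi(\eta)\hat\phi_\xi(\eta')|\le C_Nm^{-N}$ for all $N$. Summing over $\xi$ proves (3.5). ∎

The last argument also shows that an eigenbasis satisfying (3.4) with any exponent $\nu'<\sigma$ implies confinement with exponent $\sigma$.

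## 8. Examples

Here we prove Theorem 3.6. Let $\mathbf f_1,\dots,\mathbf f_d$ be the standard basis of $\mathbb Z^d$.

For Item 1, fix a smooth $\beta:\mathbb R^d\to[0,1]$ which equals $1$ for $|p|\le1/4$ and is supported in $|p|<1/2$. Put $\beta_R(p)=\beta(p/R-\mathbf f_d)$. We take $V=\sum_RV_R$, where $R$ runs over large powers of $4$. The symbols $V_R$ below have separated compact supports in $p$ and finitely many harmonics. Thus $H$ is a direct sum of finite matrices, which also defines it when $\mu=2$.

**Item 1, case $\mu\le2\delta$.** Here $\nu=\mu/2$. Let $V_R=R^\mu\beta_R(p)\cos x_1$ and $\eta=R\mathbf f_d$. We work on the invariant subspace generated by $\eta+\mathbb Z\mathbf f_1$.

There the operator $W=i[H,D_1]$ has symbol $R^\mu\beta_R\sin x_1$. It satisfies $\|W\|\le R^\mu$ and $\|We_\eta\|=R^\mu/\sqrt2$. Commuting with $H_0$ and $V_R$ separately gives
$$
\|[H,W]u\|\le CR^\mu(\|D_1u\|+\|u\|)+CR^{2\mu-1}\|u\| .
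$$

Let $v(t)=e^{itH}D_1e^{-itH}e_\eta$. Then $v(0)=0$, $v'(0)=We_\eta$ and $\|v(t)\|\le tR^\mu$. For $0\le t\le R^{-\mu/2}$ it follows that $\|v''(t)\|\le CR^{3\mu/2}$, since $\mu\le2$. At $t=cR^{-\mu/2}$, with $c$ small, Taylor's formula gives
$$
\|D_1e^{-itH}e_\eta\|=\|v(t)\|\ge c'R^{\mu/2}.
$$
Confinement would bound the left side by $CR^\sigma$. So it fails for $\sigma<\mu/2$.

**Item 1, case $\mu>2\delta$.** Here $\nu=\mu-\delta>\delta$. Write $p'=(p_1,p_2)$ and set
$$
r=R^\nu/8,\qquad z(p)=\frac{|p'|-r}{100R^\delta},\qquad \Psi=\chi(z)\beta_R .
$$
Let $V_R=(r^2-|p'|^2)\chi(z/4)\beta_R+W$, where now
$$
W=\sum_{i=1}^2\Big(\Psi(p+\mathbf f_i)^2+\Psi(p-\mathbf f_i)^2-2\Psi(p+\tfrac12\mathbf f_i)\Psi(p-\tfrac12\mathbf f_i)\cos x_i\Big).
$$
These symbols are $O(R^{\nu+\delta})=O(R^\mu)$, and each derivative in $p$ gains $R^{-\delta}$. So (2.2) holds. With $\psi(\zeta)=\Psi(\zeta+\kappa)$, we have
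$$
\langle Wu,u\rangle=\sum_\zeta\sum_{i=1}^2\big|\psi(\zeta)\hat u(\zeta+\mathbf f_i)-\psi(\zeta+\mathbf f_i)\hat u(\zeta)\big|^2. \tag{8.1}
$$

Let $A$ be the set of $\zeta\in R\mathbf f_d+\mathbb Z\mathbf f_1+\mathbb Z\mathbf f_2$ with $\psi(\zeta)>0$. It is a lattice annulus of width at least $200$, hence connected by unit steps. It generates an invariant subspace of $H$.

The first term of $V_R$ makes the kinetic energy constant on $A$, so $H_A=E+W_A$ for a constant $E$. By (8.1), the kernel of $W_A$ is spanned by $\psi|_A$. Choose nearly opposite points $\eta,\eta'\in A$ at which $\psi=1$. Then $|\eta-\eta'|\ge R^\nu/8$, while
$$
\langle\mathbf 1_{\{E\}}(H)e_\eta,e_{\eta'}\rangle=\Big(\sum_A\psi^2\Big)^{-1}\ge cR^{-2}.
$$
This contradicts (3.5) for $\sigma<\nu$.

**Items 2 and 3.** Let $V=2\cos x_1$ and $g(p)=(p_1+\alpha p_2)^2+p_2^2+\dots+p_d^2$. On each line $\xi+\mathbb Z\mathbf f_1$, the operator $H$ is a constant plus the Jacobi matrix
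$$
(\mathcal M_\vartheta u)_m=(m+\vartheta)^2u_m+u_{m+1}+u_{m-1},\qquad \vartheta=\kappa_1+\alpha(\xi_2+\kappa_2).
$$
The eigenvalues of $\mathcal M_\vartheta$ are simple, because the Wronskian of two $\ell^2$ solutions is constant and tends to zero. By reflection symmetry, the eigenvectors of $\mathcal M_0$ therefore satisfy $|u_m|=|u_{-m}|$.

If $\alpha=\kappa_1=0$, every normalized eigenfunction $\phi$ of $H$ has $|\hat\phi|$ even in the first variable. Hence $\|(D_1-\xi_1)\phi\|\ge|\xi_1|$ for all $\xi$. The bound (3.4) would give $\|(D_1-\xi_1)\phi_\xi\|\le C\langle\xi\rangle^\epsilon$. This proves Item 3.

Now let $\alpha$ be irrational and $\kappa$ arbitrary. Suppose that an eigenbasis satisfies $|\hat\phi_\xi(\eta)|\le C_N\langle\xi-\eta\rangle^{-N}$ for all $N$. Then all spectral projectors of $H$ have matrix elements bounded by $C'_N\langle\eta-\eta'\rangle^{-N}$. Restricting to lines, every normalized eigenvector of $\mathcal M_\vartheta$ satisfies
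$$
|u_mu_{m'}|\le C'_N\langle m-m'\rangle^{-N},
$$
for a set of $\vartheta$ which is dense modulo $1$.

Projectors on simple eigenvalues depend continuously on $\vartheta$, so this also holds for $\vartheta=0$. Taking $m'=-m$ gives $|u_m|^2\le C'_N\langle m\rangle^{-N}$ for all normalized eigenvectors of $\mathcal M_0$. An infinite orthonormal family would then lie in a compact subset of $\ell^2$, which is impossible. This proves Item 2. ∎

## Appendix A. Pseudodifferential calculus

The following facts are standard. We include proofs to check their uniformity in $L$.

**Lemma A.1.** Let $a\in S(m)$ and $a'\in S(m')$. Their operator product belongs to $S(mm')$, and $[a,a']\in S(mm'/s)$. Moreover
$$
\|au\|\le C\|m(D)u\|,\qquad |\langle au,u\rangle|\le C\|m(D)^{1/2}u\|^2 .
$$
These two bounds use no derivatives of $\hat a_k$.

*Proof.* By Peetre's inequality, every weight satisfies $m(p+q,L)\le C\langle q\rangle^Cm(p,L)$, uniformly in $L$. By (2.1) the product has coefficients
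$$
\sum_{l+l'=k}\hat a_l(p+l'/2)\,\hat a'_{l'}(p-l/2),
$$
which gives the first claim.

In the commutator, replace all shifted arguments by $p$. The resulting terms cancel. By the mean value theorem, the errors contain one more derivative, hence a factor $s^{-1}$.

Finally, the matrix element of $a$ between $\xi$ and $\xi+k$ is at most $C\langle k\rangle^{-d-1}\min\{m(\xi),m(\xi+k)\}$. Summing over $k$ gives the two bounds. ∎

**Lemma A.2.** Let $a_n\in S(mh^{n-1})$ for $n\ge1$. Put $c_1=1$ and $c_n=1-\chi(L/L_n)$ for $n\ge2$. If $L_n\to\infty$ fast enough, then $a=\sum c_na_n$ satisfies $a-\sum_{n\le N}a_n\in S(mh^N)$ for all $N\ge0$.

*Proof.* Let $n\ge2$. On the support of $c_n$ we have $h\le2/L_n$. The derivatives $(L\partial_L)^jc_n$ are bounded independently of $L_n$. So for large $L_n$, the first $n$ seminorms of $c_na_n$ in $S(mh^{n-2})$ are at most $2^{-n}$. It follows that $\sum_{n>N}c_na_n\in S(mh^N)$.

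Each $(1-c_n)a_n$ is supported in $L\le L_n$, where $h\ge L_n^{-2}$ by (2.4). Hence it also belongs to $S(mh^N)$. ∎

**Lemma A.3.** An imaginary symbol $G\in S(\langle p\rangle^\nu)$ generates a unitary group $e^{tG}$ which preserves $C^\infty(\mathbb T^d)$. For $|t|\le1$, $r\ge0$ and all $\eta$,
$$
\|\omega_\eta(D)^re^{tG}u\|\le C_r\|\omega_\eta(D)^ru\| .
$$

*Proof.* Write $\omega=\omega_\eta$. Since $\omega\ge1$ is $1$-Lipschitz,
$$
\big|\omega(\zeta+k)^r\omega(\zeta)^{-r}-1\big|\le C_r\langle k\rangle^{r+1}/\omega(\zeta).
$$
Since also $\omega(\zeta)\ge\langle\zeta\rangle^\nu$, the operator $\omega(D)^rG\,\omega(D)^{-r}-G$ is bounded, uniformly in $\eta$ and $L$.

The same holds for $G^{[n]}=\Pi_nG\Pi_n$, where $\Pi_n$ projects on $|\zeta|\le n$. Gronwall's lemma gives the stated estimate for the unitary operators $e^{tG^{[n]}}$, uniformly in $n$.

Moreover $\|(G-G^{[n]})u\|\le Cn^{-1}\|u\|_{H^2}$. By Duhamel's formula, $e^{tG^{[n]}}u$ converges in $L^2$ for smooth $u$. By interpolation it converges in every Sobolev space. The limit is the required group. ∎
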